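\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H^{d+1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Multiplicity of asymptotic directions in the hyperbolic Radial Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every ideal point of $\HH$ is the limit of an infinite branch of the hyperbolic Radial Spanning Tree, and some random ideal points are the limit of several. We prove that the largest number $K$ of branches sharing a limit is deterministic, finite and at least $d+1$. It is known that $K=2$ when $d=1$. For every $d\ge2$ we show that $K$ diverges with the intensity $\lambda$, and we find its order up to constants: $\sqrt{\log\lambda}$ if $d=2$, and $\lambda^{(d-2)/(4(d+1))}$ if $d\ge3$. At high intensity, the directions reached by at least $k\geq 2$ branches form a set of Hausdorff codimension of order $(k/K)^2$. The lower bound also holds for the hyperbolic Directed Spanning Forest, where it disproves, for every $d\geq2$, Flammant's conjecture that the maximum is $d+1$.
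\end{abstract}

\textbf{Key words:} hyperbolic space, Radial Spanning Tree, Directed Spanning Forest, Poisson point process, exceptional directions, Hausdorff dimension.

\medskip
\textbf{AMS Subject Classification:} 60D05, 60K35, 28A80.

\section{Introduction}

In many geometric random trees, a fixed direction is reached by a single infinite branch, while certain random directions are reached by several. This picture goes back to the work of Howard and Newman \cite{HN} on first-passage percolation. It leaves two questions: how many branches can share a direction, and how large is the set of such directions?

We study these questions for the Radial Spanning Tree (RST) of Baccelli and Bordenave \cite{BB}, in the hyperbolic space $\HH$. Take a Poisson point process (PPP) $\cN$ of intensity $\lambda$ and an origin $0$. Each $z\in\cN$ is joined to its \emph{parent} $A(z)$, the nearest point of $\cN\cup\{0\}$ among those that are closer to $0$ than $z$ is. An \emph{infinite path} is a sequence $(z_n)_{n\ge0}$ of distinct vertices with $z_0=0$ and $A(z_{n+1})=z_n$. For $\xi\in\partial\HH\simeq\mathbb S^d$, let $\mult(\xi)$ be the number of infinite paths converging to $\xi$, and put
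\[E_k:=\{\xi:\ \mult(\xi)\ge k\}.\]

Coupier, Flammant and Tran \cite[Theorem 1.1]{CFT} proved that almost surely (a.s.) every infinite path converges, $E_1=\mathbb S^d$, a given direction is not in $E_2$, and $E_2$ is dense. When $d=1$, the set $E_2$ is countable, and they later showed that $E_3=\emptyset$ \cite{thick}. That deduction uses planarity. For $d\geq 2$ we know of no earlier upper bound on the multiplicities, and of no lower bound other than $2$.

There is a natural guess. The subtrees cut the sphere $\mathbb S^d$ into cells, and in a generic tessellation at most $d+1$ cells meet at a point. On these grounds Flammant \cite[Conjecture 8.5 of the arXiv version]{F} conjectured that the maximal multiplicity is $d+1$ for the hyperbolic Directed Spanning Forest (DSF), which is the RST with its root sent to infinity. Our first result shows that the maximum is well defined and that $d+1$ is a lower bound.

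\begin{theorem}\label{T1}
Let $d\ge1$ and $\lambda>0$. There are deterministic numbers $K=K(d,\lambda)$ and $d_k=d_k(d,\lambda)$, $1\le k\le K$, such that a.s., for every nonempty open set $O\subset\mathbb S^d$:
\begin{enumerate}[label=(\roman*)]
\item $\max_{\xi\in O}\mult(\xi)=K$, and $d+1\le K<\infty$;
\item $\dim_H(E_k\cap O)=d_k$ for $1\le k\le K$;
\item $d_2<d$, and $d_k\ge d+1-k$ for $k\le d+1$.
\end{enumerate}
\end{theorem}

Our main result is that the guess fails in every dimension $d\ge2$. Set
\[\kappa=\kappa(d,\lambda):=\begin{cases}\sqrt{\log\lambda}&\text{if }d=2,\\ \lambda^{\frac{d-2}{4(d+1)}}&\text{if }d\ge3.\end{cases}\]

\begin{theorem}\label{T2}
Let $d\ge2$. There are $c,C,\lambda_0>0$, depending only on $d$, such that for all $\lambda\ge\lambda_0$:
\begin{enumerate}[label=(\roman*)]
\item $c\,\kappa\le K\le C\kappa$;
\item $c\,k^2/\kappa^2\le d-d_k\le C\,k^2/\kappa^2$ for every $2\le k\le K$.
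\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
Let $d\ge2$ and let $\lambda$ be large. In the hyperbolic DSF there are a.s.\ at least $c\kappa$ bi-infinite branches with a common limit in the past. In particular Flammant's conjecture is false for every $d\ge2$.
\end{corollary}

Thus, for each fixed $k$, the dimension of $E_k$ tends to the full dimension $d$ as $\lambda\to\infty$. We do not decide whether $K=d+1$ for some $d\ge2$ and small $\lambda$.

The closest earlier work in higher dimension is that of Basu and Mj \cite{BM} on first-passage percolation in hyperbolic groups. They prove that multiplicities are bounded, that some multiplicity exceeds the topological dimension of the boundary, and that exceptional directions do not have full Hausdorff dimension. Theorem \ref{T1} is the counterpart of these results for the RST, and the use of covering dimension comes from them. We know of no counterpart of Theorem \ref{T2}.

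The order of $K$ has a simple explanation. Edges have length about $\eps=\lambda^{-1/(d+1)}$, so a path makes about $1/\eps$ steps per unit of distance to the root. It diffuses sideways while the curvature pulls it towards its limiting ray, and it stays at distance about $\sqrt\eps$ from that ray. Two such paths come within distance $\eps$ of each other at rate $\eps^{d/2-1}$ if $d\ge3$, and $1/\log(1/\eps)$ if $d=2$. This rate is $\kappa^{-2}$. So $k$ paths stay disjoint over a distance $n$ with probability $\exp(-\mathrm{const}\cdot nk^2/\kappa^2)$, and there are $e^{dn}$ directions in which to try.

To make this rigorous, we decompose a single path at regeneration times. Such decompositions were developed for the Euclidean DSF in \cite{BB,CSST,GS}. We never need a joint regeneration of several paths. Instead, we compare paths in one Poisson process with paths in independent ones, by an exact identity for the lower bounds and by an inequality (Lemma \ref{Lcomp}) for the upper bounds.

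Section \ref{Sdef} sets the notation and states four propositions. Section \ref{Smain} derives the theorems and the corollary from them. The propositions are proved in Sections \ref{Savoid}, \ref{Smerge} and \ref{Stube}.

\section{Definitions, notations and basic properties}\label{Sdef}

The constants $c,C>0$ may change from line to line. They depend only on $d$ unless we say otherwise. The \emph{lower density} of $J\subset\mathbb N$ is $\liminf_n\#(J\cap[1,n])/n$.

\subsection{The hyperbolic space}

We write $B(y,r)$ for open balls, $B(r):=B(0,r)$, and we call $|y|:=\dist(0,y)$ the \emph{level} of $y$. The words ``above'' and ``below'' refer to levels. The angle at $0$ is $\angle(y,y')$, with $\angle(y,0):=0$. The point of level $t$ in direction $\xi$ is $\xi(t)$. In polar coordinates the volume is $\sinh^d(r)\,dr\,d\xi$. If $r=|y|$, $r'=|y'|$ and $\theta=\angle(y,y')$, the law of cosines reads
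\begin{equation}\label{cos}
\sinh^2\frac{\dist(y,y')}2=\sinh^2\frac{r-r'}2+\sinh r\,\sinh r'\,\sin^2\frac\theta2 .
\end{equation}
It implies
\begin{equation}\label{geo}
\dist(y,y')\le|r-r'|+2\log\big(1+e^{r\wedge r'}\theta/2\big),\qquad e^r\theta\le Ce^{\dist(y,y')},
\end{equation}
and also $e^r\theta\le C\dist(y,y')$ when $r\ge2$ and $\dist(y,y')\le1$.

\subsection{The hyperbolic RST}

The parent $A(z)$ makes sense for every $z\ne0$, and we put $A(0):=0$. Let $\rho(z):=\dist(z,A(z))$. The \emph{void} of $z$ is $B^+(z):=B(z,\rho(z))\cap B(|z|)$. It contains no Poisson point. If $\rho(z)>s$, then $\cN$ misses the ball of radius $s/2$ centred on $[0,z]$ at distance $s/2$ from $z$. Hence
\begin{equation}\label{void}
\PP(\rho(z)>s)\le\exp(-\lambda\Vol B(s/2)).
\end{equation}
By the Mecke formula \cite{LP} and Borel--Cantelli, a.s.\ $\rho(y)=o(|y|)$ as $y\to\infty$ in $\cN$.

From \cite[Theorem 1.1, Propositions 2.2 and 2.7]{CFT} we use the following almost sure facts. The RST is a locally finite tree, every infinite path converges, and $E_1=\mathbb S^d$. Moreover the tree is \emph{straight}: for every $\eta>0$ and all but finitely many $y\in\cN$, any two points of the subtree of $y$ make an angle at most $e^{-(1-\eta)|y|}$.

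The \emph{forward path} from $z$ is $z,A(z),A^2(z),\dots$ For a forward or an infinite path, $x(t)$ denotes its highest vertex of level at most $t$. Two paths \emph{merge by level} $t$ if they have the same $x(t)$. The level $t$ is \emph{$l$-regular} for a path if every vertex $y$ above $t$ satisfies $\rho(y)\le l$ or $\rho(y)<|y|-t$.

An \emph{$l$-state at level $t$} is a tuple $(U;x_1,\dots,x_m)$. Here $U$ is a finite union of balls with radii at most $l$ and centres outside $B(t)$, and the $x_i\notin U$ are distinct points with $t-l\le|x_i|\le t$. Let $\cN'$ be a PPP of intensity $\lambda$ on $B(t)\setminus U$.
\begin{itemize}
\item In the \emph{common model}, the forward paths from the $x_i$ are all built from $\cN'\cup\{x_1,\dots,x_m\}$.
\item In the \emph{independent model}, each path is built from its own independent copy of $\cN'$.
\end{itemize}
Consider finitely many forward paths of $\cN$ started above level $t$, and let $\cF_t$ be the $\sigma$-field generated by these paths up to the vertices $x_i(t)$. These pieces reveal only their vertices and the emptiness of their voids. So if $t>l$ is $l$-regular for all the paths, then given $\cF_t$ they continue as in the common model, from an $l$-state.

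For a finite sequence $\gamma$ with decreasing levels, let $V(\gamma)$ be the union of the sets $B(y,\dist(y,y^+))\cap B(|y|)$ over consecutive points $y,y^+$ of $\gamma$. Let $\gamma_1,\dots,\gamma_m$ start at $x_1,\dots,x_m$, avoid $0$ and $U$, and have $n$ distinct vertices besides the $x_i$. Suppose that they share no vertex except possibly terminal ones, and that neither $0$ nor any of their vertices lies in $\bigcup_iV(\gamma_i)$. By the Mecke formula, the event that the paths of the common model begin with $\gamma_1,\dots,\gamma_m$ has density
\begin{equation}\label{dens}
\lambda^n\exp\Big(-\lambda\Vol\Big(\bigcup_iV(\gamma_i)\setminus U\Big)\Big).
\end{equation}
In the independent model, the density is the product of the one-path densities. In particular, \emph{the two laws agree on pieces of paths for which the closed balls $\overline B(y,\rho(y))$ of different paths are disjoint}.

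\subsection{Sketch of proofs}

The first proposition holds for all $d$ and $\lambda$. It says that at most levels, an infinite path is near its ray.

\begin{proposition}\label{Ptube}
There are $R,l,K_0<\infty$, depending on $d$ and $\lambda$, such that a.s., for every $\xi$, the integers $j$ with either of the following properties form a set of lower density at least $9/10$.
\begin{enumerate}[label=(\roman*)]
\item For every infinite path converging to $\xi$ and every $t\in[j,j+1]$, the level $t$ is $l$-regular and $\dist(x(t),\xi(t))<R$.
\item $\#(\cN\cap B(\xi(j),R))\le K_0$.
\end{enumerate}
That is, the density bound holds for (i) and for (ii) separately.
\end{proposition}

In the other three propositions, $d\ge2$ and $\lambda$ is large. We set
\[\eps:=\lambda^{-1/(d+1)},\quad L:=\log(1/\eps),\quad \ell:=\eps L^{2/5},\quad b:=\ell\exp(L^{4/5}),\quad r_0:=\eps^{-2}.\]
Thus $b=\eps^{1-o(1)}$, and $\kappa^2$ equals $3L$ if $d=2$ and $\eps^{1-d/2}$ if $d\ge3$. We write $O(\eps^\infty)$ for a quantity bounded by $C_p\eps^p$ for every $p$, uniformly in the level and the state. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(\eps^\infty)$.

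\begin{proposition}\label{Pnarrow}
There is $\Theta=\Theta(d)\geq1$ such that the following holds a.s. For any $k\ge2$ infinite paths with a common limit, there is a set of integers $j$ of lower density at least $4/5$ such that every $t\in[j,j+1]$ is $\ell$-regular for the $k$ paths, and at least $2k/3$ of the points $x_i(t)$ have mutual angles at most $\Theta\sqrt\eps\,e^{-t}$.
\end{proposition}

\begin{proposition}[Avoidance]\label{Pavoid}
Let $t\ge r_0$.
\begin{enumerate}[label=(\roman*)]
\item For the path from an $\ell$-state $(U;x)$ at level $t$, w.o.p.\ all steps up to $x(t-2)$ have length at most $\ell$. If $Y$ is the maximum of $e^t\angle(x,y)$ over the vertices $y$ up to $x(t-2)$, then $\PP(Y>v\sqrt\eps)\le Ce^{-cv^2}+O(\eps^\infty)$ for $v\geq0$.
\item Take two independent paths, each from its own $\ell$-state at level $t$. With probability at least $1-C/\kappa^2$, the balls $\overline B(y,\rho(y))$ and $\overline B(y',\rho(y'))$ are disjoint whenever $y,y'$ are on different paths, $t-2<|y|\le t-1$ and $|y'|>t-2$.
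\end{enumerate}
\end{proposition}

\begin{proposition}[Merging]\label{Pmerge}
For every $\Theta\ge1$ there is $c_\Theta>0$ with the following property. Let $\tau\in\{1,\frac12,\frac13,\dots\}$, let $\lambda\ge\lambda_0(d,\Theta,\tau)$, and put $u:=\tau/\lceil L^4\rceil$. Consider an $\ell$-state at level $t\ge r_0$ with $2\le m\le\kappa$ points, whose mutual angles are at most $\Theta\sqrt{\eps\tau}\,e^{-t}$. Assume that these points have distinct levels and form no isosceles triangle. Then, for $s=u$ or for $s=\tau$, in the common model
\[\PP(\text{two of the paths merge by level }t-s)\ge c_\Theta\,\frac{m^2}{\kappa^2}\,\frac s\tau .\]
\end{proposition}

Proposition \ref{Pavoid} and a second moment argument give the lower bounds on $K$ and $d_k$ in Theorem \ref{T2}. Propositions \ref{Pnarrow} and \ref{Pmerge} and a first moment argument give the upper bounds. It matters that $c_\Theta$ does not depend on $\tau$.

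\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{Smain}

\subsection{The zero--one law and the topological bound}

For a vertex $v$, let $\Psi(v)$ be the set of limits of infinite paths through $v$. By local finiteness and straightness, $\Psi(v)$ is compact. The finitely many sets $\Psi(v)$ with $v$ in generation $n$ cover $\mathbb S^d$, and their largest diameter tends to $0$ as $n\to\infty$. A direction is in $E_k$ if and only if, for some $n$, it belongs to $k$ of these sets. So $E_k$ is $\sigma$-compact, and the quantities below are measurable.

Since $\rho(y)=o(|y|)$, deleting the Poisson points of a bounded set changes finitely many parents. This does not change the function $\mult$. By Kolmogorov's zero--one law, $\sup_O\mult$ and $\dim_H(E_k\cap O)$ are a.s.\ constant for each open cap $O$. These constants are invariant under rotations, and finitely many rotated copies of $O$ cover the sphere. So they equal the corresponding constants $K$ and $d_k$ for $\mathbb S^d$. A countable basis of caps gives this for all open sets at once.

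Lebesgue's covering theorem \cite{HW} says that if finitely many closed sets cover $[0,1]^q$ and none meets two opposite faces, then $q+1$ of them have a common point. Identify a piece of $\mathbb S^d$ with $[0,1]^d$ by a bi-Lipschitz map, and let $2\le k\le d+1$. The theorem, applied to the sets $\Psi(v)$ of a late generation, shows that every slice $[0,1]^{k-1}\times\{w\}$ meets $E_k$. Hence $E_k$ projects onto $[0,1]^{d+1-k}$. This gives $K\ge d+1$ and $d_k\ge d+1-k$.

\subsection{The upper bounds}

Call a level $t$ \emph{favourable} for $k$ paths if it is $l$-regular for all of them and $(x_1(t),\dots,x_k(t))$ satisfies some given measurable condition.

\begin{lemma}\label{Lfirst}
Let $k\ge2$, $\alpha>0$ and $u\in\{1,\frac12,\frac13,\dots\}$. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item A.s., for any $k$ infinite paths with a common limit, the integers $j$ such that all $t\in[j,j+1]$ are favourable have lower density at least $4/5$.
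\item For any $k$ forward paths started above a large level $t$, on the event that $t$ is favourable, there is an $\cF_t$-measurable positive multiple $s$ of $u$, bounded by a constant, such that two of the paths merge by level $t-s$ with conditional probability at least $\alpha s$.
\end{enumerate}
Then a.s.\ $E_k=\emptyset$ if $\alpha>2d$, and $\dim_HE_k\le d-\alpha/2$ otherwise.
\end{lemma}

\begin{proof}
Call a tuple of points above level $n$ \emph{persistent} if no two of its forward paths merge by level $n/6$, and at least $n/(2u)$ levels of $u\mathbb Z\cap[n/5,n]$ are favourable. Fix the tuple and scan these levels downwards. At a favourable level $t$, run a trial of duration $s$ as in (b), then resume the scan at $t-s$. Since $(1-\alpha s)e^{\alpha s}\le1$, the quantity
\[\mathbf 1_{\{\text{no merging so far}\}}\exp(\alpha\times\text{total duration of the completed trials})\]
is a supermartingale. For a persistent tuple the total duration is at least $n/2$. So a fixed tuple is persistent with probability at most $e^{-\alpha n/2}$, for large $n$.

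Fix $\eta>0$. Let $Z_n$ count the persistent tuples of Poisson points with levels in $(n,(1+\eta)n]$ and mutual angles at most $2e^{-(1-\eta)n}$. We use the Mecke formula. If a tuple is persistent after its points are added to $\cN$, then no path visits another starting point, so it was persistent before. Therefore
\[\EE Z_n\le C(k,\lambda)\exp\big((d+2dk\eta-\alpha/2)n\big).\]

Now let $\xi\in E_k$. On each of $k$ infinite paths converging to $\xi$, take the lowest vertex $z_i$ above level $n$. For all large $n$ we have $|z_i|\le(1+\eta)n$, and $\angle(z_i,\xi)\le e^{-(1-\eta)n}$ by straightness. A level below $n$ that is favourable for the infinite paths is favourable for the forward paths from the $z_i$. So by (a), the tuple $(z_i)$ is counted by $Z_n$ for all large $n$. Thus $E_k$ is contained in the limit superior of unions of $Z_n$ caps of radius $e^{-(1-\eta)n}$. Both conclusions follow on letting $\eta\to0$.
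\end{proof}

\paragraph{End of the proof of Theorem \ref{T1}.}
Distinct infinite paths have distinct vertices $x(j)$ for large $j$. Infinitely many $j$ satisfy both properties of Proposition \ref{Ptube}, so $K\le K_0$.

To bound $d_2$, call $t$ favourable for two paths if it is $l$-regular and $\dist(x_1(t),x_2(t))\le2R$. Proposition \ref{Ptube} gives (a). The unit ball $B'$ centred on $[0,x_1(t)]$ at level $t-l-2$ misses $U$. With conditional probability bounded below, $\cN'$ has exactly one point in $B(x_1(t),4R+l+4)$, and this point is in $B'$. The parent of each $x_i(t)$ is then this point or the other current vertex. So the paths merge by level $t-\lceil l\rceil-1$. Lemma \ref{Lfirst} applies with $u=1$ and some $\alpha>0$, and $d_2<d$. \qed

\paragraph{Upper bounds on $K$ and $d_k$ in Theorem \ref{T2}.}
Call $t$ favourable if it has the two properties in Proposition \ref{Pnarrow}, so that (a) holds. To check (b), we select $m$ of the $k$ paths in an $\cF_t$-measurable way, and delete the current vertices of the others. If this changes a selected path, then that path merges with a deleted one by level $t-\ell$. So the bound of Proposition \ref{Pmerge} applies to the $k$ paths.

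If $2\le k\le\kappa$, take $\tau=1$ and $m=\lceil2k/3\rceil$. We get $\alpha\ge ck^2/\kappa^2$, and hence $d-d_k\ge ck^2/\kappa^2$.

Next, let $c_1$ be the constant of Proposition \ref{Pmerge} for the value $1$ of its parameter, and fix $\tau$ with $c_1/(4\tau)>2d$. A set of angular diameter $\Theta\sqrt\eps e^{-t}$ is covered by a bounded number $C'$ of sets of diameter $\sqrt{\eps\tau}e^{-t}$. If $k\ge2C'\kappa$, one of these sets contains $m=\lfloor\kappa\rfloor$ of the points $x_i(t)$. Then (b) holds with $\alpha=c_1/(4\tau)>2d$, and $E_k=\emptyset$. So $K\le C\kappa$. For $\kappa<k\le K$, the bound $d-d_k\ge ck^2/\kappa^2$ follows because $d_k$ is nonincreasing in $k$. \qed

\subsection{The lower bounds}\label{Slow}

Let $2\le k\le\kappa$, $j_0:=\lceil r_0\rceil$ and $n>j_0$. Since $\kappa=o(\eps^{-d/3})$, we can choose $k$ points of level $n$ within angle $e^{-n}/2$ of a direction $\xi$, with mutual angles at least $\eps^{1/3}e^{-n}$. We do so for all $\xi$, measurably, by rotating one configuration. For $j_0\le j\le n$, let $S_j(\xi)$ be the following event for the forward paths from these points:
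\begin{itemize}
\item every vertex $y$ above level $j$ satisfies $\rho(y)\le\ell$ and $e^{|y|}\angle(y,\xi)\le1$;
\item the balls $\overline B(y,\rho(y))$ of such vertices on different paths are disjoint.
\end{itemize}
Put $p_j:=\PP(S_j(\xi))$, so $p_n=1$. By \eqref{dens}, we may compute $p_j$ with independent paths.

\paragraph{Step 1: the cost of one level.}
On $S_{j+1}(\xi)$, each path is in an $\ell$-state at level $j+1$, within angle $2e^{-(j+1)}$ of $\xi$. Apply Proposition \ref{Pavoid} with $t=j+1$. Since $(2+\sqrt\eps L)/e<1$, part (i) shows that w.o.p.\ the vertices with levels in $(j-1,j]$ satisfy the first condition. Part (ii) handles the second condition for each pair of paths. So, with $\delta:=Ck^2/\kappa^2$,
\[p_j-p_{j-1}\le\delta\,p_{j+1}\qquad(j_0<j<n).\]
Also $p_{n-1}\ge1-\delta$, by part (i) and the initial spacing. Assume from now on that $\delta\le1/4$. As in the proof of the Lov\'asz local lemma, downward induction gives
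\begin{equation}\label{LLL}
p_{j-1}\ge(1-2\delta)p_j\qquad(j_0<j\le n).
\end{equation}
Indeed, \eqref{LLL} at $j+1$ gives $p_{j+1}\le2p_j$.

\paragraph{Step 2: two directions.}
Let $T(\xi):=\{y:e^{|y|}\angle(y,\xi)\le2\}$. The event $S_j(\xi)$ is determined by the points of $\cN$ in $T(\xi)\setminus B(j-1)$. Let $\theta=\angle(\xi,\xi')>0$ and $j:=\min\{n,\max(j_0,\lceil\log(4/\theta)\rceil+2)\}$. If $j<n$, then $T(\xi)\cap T(\xi')\subset B(j-1)$. So in all cases $S_{j_0}(\xi)$ and $S_j(\xi')$ are independent. By \eqref{LLL},
\[\PP\big(S_{j_0}(\xi)\cap S_{j_0}(\xi')\big)\le p_{j_0}p_j\le p_{j_0}^2(1-2\delta)^{-(j-j_0)}\le Cp_{j_0}^2\,\theta^{-4\delta}.\]

\paragraph{Step 3: conclusion.}
Let $\mu_n$ be the random measure with density $\mathbf 1_{S_{j_0}(\xi)}/p_{j_0}$ with respect to the uniform probability on $\mathbb S^d$. Its mass has mean $1$ and bounded second moment. For $0<\beta<d-4\delta$, its energy $\iint\angle(\xi,\xi')^{-\beta}d\mu_nd\mu_n$ has bounded mean. By the Paley--Zygmund and Markov inequalities, there is $C'$ such that, with probability bounded below uniformly in $n$, the mass is in $[1/2,C']$ and the energy is at most $C'$. With positive probability this happens for infinitely many $n$. A subsequence then converges weakly to a nonzero measure $\mu$ with finite energy.

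Let $\xi$ be in the support of $\mu$. Along this subsequence there are $\xi_n\to\xi$ for which $S_{j_0}(\xi_n)$ occurs. Bounded sets contain finitely many Poisson points, and all steps have length at most $\ell$. So a diagonal extraction gives $k$ disjoint infinite chains of the RST inside $T(\xi)$. Hence $\xi\in E_k$.

A set that carries a nonzero measure with finite $\beta$-energy has dimension at least $\beta$ \cite[Chapter 8]{M}. Since $K$ and $d_k$ are deterministic, we obtain $K\ge k$ and $d_k\ge d-Ck^2/\kappa^2$ for $2\le k\le c\kappa$. For $c\kappa<k\le K$, the inequality $d-d_k\le Ck^2/\kappa^2$ is trivial. This proves Theorem \ref{T2}. \qed

\paragraph{Proof of Corollary \ref{C}.}
In the half-space $\mathbb R^d\times(0,\infty)$, the DSF joins each Poisson point to the nearest one with a larger ordinate. Give $(w,y)$ the level $-\log y$ and the direction $w$. Replace angles by Euclidean distances between directions, $B(t)$ by the horoball $\{y>e^{-t}\}$, and rotations about $0$ by Euclidean motions of $\mathbb R^d$. Then \eqref{cos} becomes
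\[\sinh^2\frac{\dist}2=\sinh^2\frac{r-r'}2+\frac14e^{r+r'}\theta^2 .\]
Section \ref{Savoid} and the present subsection use only this formula, the Poisson property and these symmetries. There are two changes in Section \ref{Savoid}: the ratio $q$ in Lemma \ref{Lfree} becomes $e^{-v}$, and \eqref{walk} holds without error term for $\Pi(w,y)=e^tw$.

Steps 1--3, with $\xi$ ranging over $[0,1]^d$, therefore give with positive probability $\lfloor c\kappa\rfloor$ disjoint infinite chains converging to one point of $\mathbb R^d$. Adding their ancestors gives distinct bi-infinite branches. The existence of such a point is invariant under horizontal translations, so by ergodicity it has probability one. \qed

\section{Proof of Proposition \ref{Pavoid}}\label{Savoid}

In this section we follow one path from an $\ell$-state $(U;x)$ at a level $t\ge r_0/2$. All the vertices we consider have level at least $r_0/4$. The \emph{history} at a vertex consists of the balls of $U$ and the balls $B(y,\rho(y))$ of the earlier vertices. These balls do not contain the current vertex, and their centres are not below it.

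\subsection{Step 1: regeneration}

For a point $x$, let $x_v$ be the point of $[0,x]$ at distance $v$ from $x$. The next lemma finds unexplored space below the current vertex. Euclidean statements of this kind appear in \cite{CSST,GS}.

\begin{lemma}\label{Lfree}
Let $5\le h\le L^{2/5}$ and $\eps\le v\le1/4$. Suppose that $|z|\ge|x|\ge2$, $\rho\le h\eps$ and $x\notin B(z,\rho)$. Then $B(z,\rho)$ is disjoint from $B(x_v,w)$, where $w:=v^2/(8(v+h\eps))$.
\end{lemma}

\begin{proof}
Let $g:=|z|-|x|$ and $q:=\sinh(|x|-v)/\sinh|x|\in[1-2v,1]$. By \eqref{cos},
\begin{align*}
\sinh^2\frac{\dist(x_v,z)}2&=\sinh^2\frac{g+v}2+q\Big(\sinh^2\frac{\dist(x,z)}2-\sinh^2\frac g2\Big)\\
&\ge\frac{v^2}4+(1-2v)\sinh^2\frac\rho2\ \ge\ \sinh^2\frac\rho2+\frac{v^2}8,
\end{align*}
because $8\ell^2\le\eps\le v$. On the other hand, $\sinh^2\frac{\rho+w}2-\sinh^2\frac\rho2\le w(\rho+w)\le v^2/8$. So $\dist(x_v,z)\ge\rho+w$.
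\end{proof}

A vertex $y\neq x$ of the path is a \emph{regeneration vertex} if $\rho(y)>3\eps$ and the part of the history inside $B(|y|)$ is contained in $B(y,3\eps)$. Given the path up to $y$ and this event, the Poisson points in $B(|y|)$ form a PPP on $B(|y|)\setminus B(y,3\eps)$. So the future is the forward path from $y$ with empty history, conditioned on $\rho(y)>3\eps$. The conditioning event has probability at least $c$.

Let $R_0,R_1,\dots$ be the regeneration vertices. The piece from $R_i$ to $R_{i+1}$ is a \emph{cycle}. Its length $W_i>3\eps$ is the sum of the lengths of its steps.

Say that the current vertex $y$ is \emph{$h$-clean} if all history balls meeting $B(|y|)$ have radius at most $h\eps$. Here $5\le h\le L^{2/5}$. At such a vertex we have two estimates, conditionally on the past.

\emph{Long steps.} By Lemma \ref{Lfree} with $v=h\eps/2$, the set $B(y,h\eps)\cap B(|y|)$ contains an unexplored ball of radius $h\eps/48$. Since $d\ge2$,
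\begin{equation}\label{long}
\PP(\rho(y)>h\eps)\le e^{-ch^3}.
\end{equation}

\emph{Steering.} Let $n$ be an integer with $h+2\le n\le1/(4\eps)$. By Lemma \ref{Lfree}, the balls $B(y_{j\eps},\eps/(20h))$, $4\le j\le n$, are unexplored. With probability at least $e^{-Cn\log h}$, each of them contains exactly one Poisson point $z_j$, and $B(|y|)$ contains no other Poisson point within distance $5\eps$ of $[y,y_{n\eps}]$. The path then continues through $z_4,\dots,z_n$, and $\rho(z_n)>3\eps$. The only history ball that meets $B(|z_n|)$ is that of $z_{n-1}$, and it is contained in $B(z_n,3\eps)$. So
\begin{equation}\label{steer}
\PP\big(\text{a regeneration vertex in }B(y_{n\eps},\eps/100)\text{ is reached in }n-3\text{ steps}\big)\ge e^{-Cn\log h}.
\end{equation}
The steering event implies $\rho(y)>3\eps$, so \eqref{steer} also holds from a regeneration vertex.

Cleanness persists as long as the steps have length at most $h\eps$. Apply \eqref{long} to each of the first $\lfloor e^{h^2}\rfloor$ steps, and \eqref{steer} to successive groups of $n=\lceil h\rceil+2$ steps. We find that, from an $h$-clean vertex or a regeneration vertex,
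\begin{equation}\label{tail}
\PP\big(\text{the next regeneration takes at most }e^{h^2}\text{ steps, all of length}\le h\eps\big)\ge1-Ce^{-ch^3}.
\end{equation}
Call a piece of path \emph{tame} if it has at most $\exp(L^{4/5})$ steps, all of length at most $\ell$. Its length is then at most $b$. By \eqref{tail} with $h=L^{2/5}$, the initial piece up to $R_0$ and each cycle are tame w.o.p. By \eqref{tail} for all $h$, conditionally on the past,
\begin{equation}\label{mom}
\EE\big[(W_i/\eps)^p;\ \text{the cycle is tame}\big]\le C_p\qquad\text{for every }p.
\end{equation}

Call a cycle \emph{nice} if $W_i\le C_0\eps$, $|R_i|-|R_{i+1}|\ge c_0\eps$, and $R_{i+1}$ is at distance at least $c_0\eps$ from the line through $0$ and $R_i$. Choose $C_0$ large, using \eqref{tail}. Then choose $c_0$ so small that $B(R_i,C_0\eps)$ is unlikely to contain a Poisson point violating one of the last two conditions. Each cycle is then nice with conditional probability at least $1/2$.

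Call a run of $n$ consecutive cycles \emph{typical} if at least $n/4$ of them are nice and $\sum(W_i/\eps)^{d+1}\le C_1n$. For $C_1$ large, \eqref{mom} and Burkholder's inequality show that a given run among the first $\eps^{-2}$ cycles is typical with probability at least $1-C_pn^{-p}$, for every $p$. Hence the following event holds w.o.p.:
\begin{quote}
$\Omega$: the initial piece and the first $\eps^{-2}$ cycles are tame, and every run of at least $\eps^{-1/4}$ of these cycles is typical.
\end{quote}
On $\Omega$, these cycles go below level $t-5$. Put $s_i:=e^t\angle(R_i,R_{i+1})$. Above level $t-5$ we have $s_i\le CW_i$, and $s_i\ge c\eps$ for nice cycles. So on $\Omega$, for an interval of levels in $[t-4,t]$ of length $s\ge\sqrt\eps$, the cycles inside it satisfy
\begin{equation}\label{var}
cs/\eps\le\#\{\text{cycles}\}\le Cs/\eps,\qquad c\eps s\le\sum s_i^2\le C\eps s .
\end{equation}

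\subsection{Step 2: a random walk}

Fix a direction $\xi$ within angle $e^{-t}$ of $x$. Let $\Pi(y)\in\xi^\perp\simeq\mathbb R^d$ be $e^t$ times the orthogonal projection of the direction of $y$. Let $\cG$ be the $\sigma$-field generated by the path up to $R_0$ and by the cycles modulo the isometries fixing $0$. The event $\Omega$, the levels of all vertices, and the numbers $W_i,s_i$ are $\cG$-measurable.

The law of a cycle is invariant under the isometries fixing $0$ and $R_i$. So, given $\cG$, the directions $e_i$ of the $R_i$ satisfy
\[e_{i+1}=\cos\theta_i\,e_i+\sin\theta_i\,Q_i\omega_i,\qquad\theta_i:=e^{-t}s_i .\]
Here the $\omega_i$ are independent and uniform on the unit sphere of $\xi^\perp$, and $Q_i$ is the rotation in the plane of $\xi$ and $e_i$ that sends $\xi$ to $e_i$. We have $|e_{i+1}-e_i-\theta_i\omega_i|\le C\theta_i(\theta_i+|e_i-\xi|)$. On $\Omega$, the $\theta_i$ above level $t-4$ sum to at most $Ce^{-t}$. Since $e^{-t}$ is much smaller than $\eps^2$, on $\Omega$
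\begin{equation}\label{walk}
\Pi(R_n)=\Pi(R_0)+\sum_{i<n}s_i\omega_i+O(\eps^2)\qquad\text{whenever }|R_n|\ge t-4 .
\end{equation}
Moreover $|\Pi(R_0)-\Pi(x)|\le Cb$.

\begin{lemma}\label{LCLT}
Let $d\geq 2$, let $s_i\in[0,\beta]$ be deterministic, and put $\sigma^2:=\sum s_i^2$. For each $\Theta\ge1$, if $\sigma/\beta$ is large enough in terms of $d$ and $\Theta$, then $\sum s_i\omega_i$ has a density that is at most $C\sigma^{-d}$ everywhere and at least $c(\Theta)\sigma^{-d}$ on the centred ball of radius $\Theta\sigma$.
\end{lemma}

\begin{proof}
The characteristic function of $\omega_i$ has modulus less than $1$ away from $0$. It is $1-|v|^2/(2d)+O(|v|^4)$ near $0$ and $O(|v|^{-1/2})$ at infinity. So its modulus is at most $(1+c|v|^2)^{-1/4}$. Put $n:=\sigma^2/\beta^2$. By concavity of the logarithm, the characteristic function of $\sigma^{-1}\sum s_i\omega_i$ is bounded by $(1+c|v|^2/n)^{-n/4}$. This bound decreases in $n$ and is integrable for $n>2d$. The characteristic function tends to $e^{-|v|^2/(2d)}$ as $n\to\infty$. By dominated convergence, the density converges uniformly to a Gaussian density.
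\end{proof}

\begin{lemma}\label{Lhit}
\begin{enumerate}[label=(\alph*)]
\item For an interval $I\subset[t-4,t]$ of length $s\ge\eps$, we have $\EE[\#\{i:|R_i|\in I\};\Omega]\le Cs/\eps$.
\item An interval $I\subset[t-3,t-\sqrt\eps]$ of length $2\eps$ contains some $|R_i|$ with probability at least $c$.
\item If $|w|=t-s$ with $\sqrt\eps\le s\le3$, then $B(w,3\eps)$ contains some $R_i$ with probability at most $C(\eps/s)^{d/2}$. For a path started from a regeneration vertex of level $t$, this holds for all $\eps\le s\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each cycle is nice with conditional probability at least $1/2$, and $Cs/\eps$ nice cycles suffice to cross $I$.

(b) Let $J$ be the interval of length $n_0\eps$ whose lower end is $20\eps$ above $I$. If $J$ contains no $|R_i|$ and $\Omega$ holds, some cycle jumps over $J$. By (a) and \eqref{mom}, this has probability at most $C\sum_{i\ge0}(n_0+i)^{-2}$, which is less than $1/4$ for a large constant $n_0$. From the first regeneration vertex in $J$, apply \eqref{steer} with $h=5$ and a suitable $n\le n_0+22$.

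(c) It suffices to treat the second case, since otherwise we restart at $R_0$. We may assume that $s/\eps$ is large. Put $n:=\lfloor cs/\eps\rfloor$ with $c$ small. Outside an event of probability $Cn^{-d}$, the event $\Omega$ holds and the first $n$ cycles are typical, so their total length is less than $s/2$. Given $\cG$, the nice cycles among them contribute to \eqref{walk} a vector with density at most $C(n\eps^2)^{-d/2}$, by Lemma \ref{LCLT}. So each $R_i$ whose level is within $3\eps$ of $|w|$ lies in $B(w,3\eps)$ with conditional probability at most $Cn^{-d/2}$. Conclude by (a).
\end{proof}

\subsection{Step 3: conclusion}

On $\Omega$, every vertex up to $x(t-2)$ is within distance $b$ of a regeneration vertex. So part (i) of Proposition \ref{Pavoid} follows from \eqref{var}, \eqref{walk} and Hoeffding's maximal inequality, given $\cG$.

For part (ii), we use primes for the second path and work on $\Omega\cap\Omega'$. By (i), we may assume that the starting points are within angle $e^{-t}$ of each other, and we use the same $\xi$ for both paths. Say that the paths \emph{touch} if two balls as in (ii) intersect.

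\paragraph{The case $d\ge3$.}
The closed balls of the steps of cycle $i$ lie in $\overline B(R_i,W_i)$. So touching implies $\dist(R_i,R'_j)\le W_i+W'_j$ for two cycles that start at levels in $[t-3,t-\frac12]$. By \eqref{var}, \eqref{walk} and Lemma \ref{LCLT}, given $\cG$ and $\cG'$ this has probability at most
\[C\eps^{-d/2}\,\overline W^d\,\mathbf 1\big\{\big||R_i|-|R'_j|\big|\le2\overline W\big\},\qquad\overline W:=\max(W_i,W'_j).\]
By symmetry, it is enough to sum over the pairs with $W_i\ge W'_j$. Given the first path, Lemma \ref{Lhit}(a) bounds the expected number of relevant $j$ by $CW_i/\eps$. On $\Omega$, the sum of $W_i^{d+1}$ over the relevant $i$ is at most $C\eps^d$. So the probability of touching is at most $C\eps^{d/2-1}=C/\kappa^2$.

\paragraph{The case $d=2$.}
Condition on $\cG$ and $\cG'$. For each path, take the expression \eqref{walk}, without its error term, at the last regeneration vertex of level at least $s$. Let $X(s)$ be the difference of the two expressions. As $s$ decreases from $t-1$ to $t-2$, $X$ is a walk with independent isotropic increments and total variance at most $C\eps$. Its starting point $X_0$ has density at most $C/\eps$.

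A run of $\lceil\eps^{-1/4}\rceil$ cycles descends by much more than $b$. So touching implies $|X(s)|\le Cb\eps^{-1/4}\le\eps^{0.7}$ for some $s\in[t-2,t-1]$. Let $H$ be the event that $|X|$ reaches $[0,\eps^{0.7}]$. Let $X_*$ be the value of $X$ when this first happens, or its final value if it never does. The function $\log|\cdot|$ is subharmonic in the plane, so $\log|X|$ is a submartingale. On $\{|X_0|\ge\eps^{0.6}\}$, optional stopping and Jensen's inequality give
\[0\le\EE\Big[\log\frac{|X_*|}{|X_0|}\,\Big|\,X_0\Big]\le-\frac L{10}\,\PP(H\mid X_0)+\log\Big(1+\frac{C\sqrt\eps}{|X_0|}\Big).\]
The density bound gives $\EE[\sqrt\eps/|X_0|]\le C$ and $\PP(|X_0|<\eps^{0.6})\le C\eps^{0.2}$. Hence $\PP(H)\le C/L$, as required. \qed

\section{Proof of Proposition \ref{Pmerge}}\label{Smerge}

\subsection{Step 1: from independent paths to merging}

Fix a level $r<t$. We explore the $m$ paths together. As long as some current vertex is above $r$, the highest one \emph{moves} to its parent, and its void is revealed. In the independent model, a \emph{conflict} is a revealed vertex of one path that lies in a revealed void of another. Consider the first move that creates a conflict, say from the vertex $y$ of path $i$. We modify the revealed pieces as follows.
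\begin{description}
\item[Type A.] The void $B^+(y)$ contains revealed vertices of other paths. They are below $y$, so they are current vertices. Let $v$ be the nearest to $y$, and call its path the \emph{owner}. Replace the last move by a move from $y$ to $v$. The \emph{order} of the conflict is $2$.
\item[Type B.] Otherwise, $v:=A(y)$ lies in revealed voids of a nonempty set $J$ of other paths. The owner is path $i$. For $j\in J$, let $y_j$ be the first vertex of path $j$ whose void contains $v$. Erase what follows $y_j$ and append $v$. The order is $1+\#J$.
\end{description}

\begin{lemma}\label{Lcomp}
Let $q\ge2$. Let $\mathcal C$ be the event, in the independent model, that a conflict occurs in the exploration down to level $r$, that the first one has order at most $q$, and that no path has reached $0$ by then. Then
\[\PP(\mathcal C)\le q\,\PP(\text{two paths of the common model merge by level }r).\]
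\end{lemma}

\begin{proof}
If the order is $p$, the modification produces sequences $\gamma=(\gamma_1,\dots,\gamma_m)$ with these properties:
\begin{itemize}
\item exactly $p$ of them end at the same vertex $v$, and they have no other common vertex;
\item no vertex lies in $\bigcup_jV(\gamma_j)$;
\item every non-terminal vertex is above $r$ and above all terminal vertices, and the lowest non-terminal vertex is followed by $v$.
\end{itemize}
The second property holds because there was no earlier conflict, and by the choice of $v$ or of the $y_j$. Call such a $\gamma$ a \emph{$p$-history}.

If the paths of the common model begin with a $p$-history, then this history is the state of their exploration when the $p$-th path arrives at the first shared vertex. So, for fixed $p$, distinct $p$-histories are mutually exclusive, and each implies merging by level $r$. The integral of \eqref{dens} over all $p$-histories is therefore at most the merging probability.

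Now fix $\gamma$ and the owner. For the independent model to produce them, the owner and the paths not ending at $v$ must begin with their $\gamma_j$. Each of the other paths must begin with $\gamma_j$ minus $v$, and its next step must be longer than the distance to $v$. This event has density
\[\lambda^n\exp\Big(-\lambda\sum_j\Vol\big(V(\gamma_j)\setminus U\big)\Big),\]
where $n$ is the number of distinct non-initial vertices of $\gamma$. This is at most \eqref{dens}.

Finally, $\gamma$ and the type determine the owner. It is the last path to arrive at $v$ in type B, and the first in type A. Type A has $p=2$, and type B has $2\le p\le q$. This gives $q$ terms in all.
\end{proof}

\subsection{Step 2: conflicts are likely}

We now work in the independent model, under the assumptions of Proposition \ref{Pmerge}. We show that
\begin{equation}\label{conf}
\PP(\text{a conflict occurs in the exploration down to level }t-\tau)\ge\pi_0:=c(\Theta)\,m^2/\kappa^2 .
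\end{equation}
Take $\lfloor\tau/(8\eps)\rfloor$ consecutive intervals $I$ of length $2\eps$ in $[t-3\tau/4,t-\tau/2]$. For $i<j$, let $E(i,j,I)$ be the event that paths $i$ and $j$ both have regeneration vertices with levels in $I$, and that the first such vertices are at distance less than $3\eps$. The lower of these two vertices is then in the void of the higher, which is a conflict. Let $Z$ be the number of these events that occur.

By Lemma \ref{Lhit}(b), with probability at least $c$ both paths have such vertices and satisfy $\Omega$. Given the two $\sigma$-fields $\cG$, the difference of the $\Pi$-coordinates of these vertices is described by \eqref{walk}. It has an offset of size at most $2\Theta\sqrt{\eps\tau}$, and by \eqref{var} its variance lies between $c\eps\tau$ and $C\eps\tau$. By Lemma \ref{LCLT}, its norm is at most $\eps/4$ with probability at least $c(\Theta)(\eps/\tau)^{d/2}$. In that case the distance is less than $3\eps$, by \eqref{geo}. So, with $\mu:=m^2(\eps/\tau)^{d/2-1}$,
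\[c(\Theta)\mu\le\EE Z\le C\mu,\]
where the upper bound comes from Lemma \ref{Lhit}(c).

Consider two of the events. If their pairs of indices differ, some path appears in the second but not in the first. Given all other paths, the second has probability at most $C(\eps/\tau)^{d/2}$ by Lemma \ref{Lhit}(c). These terms contribute at most $C\mu^2$ to $\EE Z^2$.

Suppose instead that the pair is the same, and that $I'$ is $n\geq1$ intervals below $I$. Condition on path $j$, and on path $i$ up to its first regeneration vertex in $I$. By Lemma \ref{Lhit}(c), $E(i,j,I')$ has conditional probability at most $Cn^{-d/2}$. These terms and the diagonal contribute at most $Cg\mu$, where $g:=L$ if $d=2$ and $g:=1$ if $d\ge3$.

Hence $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2\ge c(\Theta)\min(1,\mu/g)$. Since $\tau\le1$, we have $\mu/g\ge m^2/\kappa^2$. Since $m\le\kappa$, this proves \eqref{conf}, with a constant that does not depend on $\tau$.

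\subsection{Step 3: conclusion}

We need two bounds on the order of the first conflict above level $t-\tau$. W.o.p.\ all the paths satisfy $\Omega$, and then none of them reaches $0$ during the exploration.

\emph{W.o.p.\ the order is at most $L^3$.} In type B, the vertex $v$ belongs to the Poisson process of path $i$, which is independent of the other paths. Each of those has at most $\eps^{-3}$ relevant vertices. So w.o.p.\ $e^{-L^2}\le\dist(y_j,v)\le\ell$ for all $j\in J$. If $y_{j'}$ is below $y_j$, then $\dist(y_j,y_{j'})\ge\rho(y_j)>\dist(y_j,v)$, since there was no earlier conflict. So each dyadic shell around $v$ contains at most $C$ of the points $y_j$, and $\#J\le CL^2$.

\emph{The probability that the order is at least $3$ and that $|y|\le t-u$ is $o(\pi_0)$.} On this event, three paths have regeneration vertices within distance $2b$ of $v$, and $t-\tau-\ell\le|v|\le t-u$. The first of these paths has at most $C/\eps$ candidate vertices. Cover the ball of radius $4b$ around a candidate by $C(b/\eps)^{d+1}$ balls of radius $3\eps$. By Lemma \ref{Lhit}(c), another given path has a regeneration vertex there with probability at most $\eps^{d/2-o(1)}$. So the total probability is at most $m^3\eps^{d-1-o(1)}$. This is $o(\pi_0)$, because $m\kappa^2\le\kappa^3=\eps^{-3(d-2)/4-o(1)}$.

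There are now two cases. Suppose first that the exploration down to level $t-u$ produces a conflict with probability at least $\pi_0/4$. By Lemma \ref{Lcomp} with $q=\lfloor L^3\rfloor$, two paths of the common model merge by level $t-u$ with probability at least $\pi_0/(8L^3)\ge(\pi_0/4)(u/\tau)$.

Otherwise, by \eqref{conf} and the second bound, with probability at least $\pi_0/2$ the first conflict occurs in the exploration down to $t-\tau$ and has order $2$, no path having reached $0$. By Lemma \ref{Lcomp} with $q=2$, merging by level $t-\tau$ has probability at least $\pi_0/4$. \qed

\section{Proof of Propositions \ref{Ptube} and \ref{Pnarrow}}\label{Stube}

\subsection{Step 1: rare events are sparse on every ray}

Fix a maximal $1$-separated set $\Lambda\subset\HH$. Suppose that we are given events $F(z,s)$, for $z\in\Lambda$ and integers $s\ge1$, where $F(z,s)$ is determined by $\cN\cap B(z,4s)$. Call a point $w$ \emph{calm} if no $F(z,s)$ with $\dist(z,w)\le1$ occurs.

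\begin{lemma}\label{Lsparse}
There is $M=M(d)$ such that, if $\PP(F(z,s))\le e^{-Ms}$ for all $z$ and $s$, then a.s., for every $\xi$, the set $\{j:\xi(j)\text{ is calm}\}$ has lower density at least $9/10$.
\end{lemma}

\begin{proof}
Suppose that $\xi(j)$ fails to be calm for more than $n/10$ integers $j\le n$. Choose a ball $B(z,4s)$ witnessing each failure. By Vitali's lemma there is a disjoint subfamily whose threefold dilations cover all these balls. A dilated ball accounts for at most $27s$ values of $j$, so $\sum s\ge n/270$ over the subfamily.

Take an $e^{-n}$-net of $\mathbb S^d$ with at most $Ce^{dn}$ points. For some $\xi'$ in the net, all the centres are within distance $2$ of $\{\xi'(j):j\le n\}$. This leaves at most $Cn$ possible centres. Events attached to disjoint balls are independent. So, for given $\xi'$, such a subfamily exists with probability at most
\[e^{-Mn/540}\prod_{z,s}\big(1+e^{-Ms/2}\big)\le e^{-Mn/540+Cn}.\]
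For large $M$, a union bound and Borel--Cantelli conclude the proof.
\end{proof}

We now choose the events. Put
\[\Delta(y):=e^{|y|}\max\big\{\angle(y,A^n(y)):n\ge1,\ |A^{n-1}(y)|>|y|-1\big\}.\]
For $s\ge2$, $a\le e^{s/20}$ and $l\le s$, let $G(z,s,a,l)$ be the event that
\begin{center}
some $y\in\cN\cap B(z,3s)$ has $\rho(y)>l$,\quad or\quad some $y\in\cN\cap B(z,s)$ has $\Delta(y)>a$.
\end{center}
This event is determined by $\cN\cap B(z,4s)$. Indeed, by \eqref{geo}, the path from $y\in B(z,s)$ stays in $B(z,3s)$ until it has descended by $1$ or turned by more than $ae^{-|y|}$.

Let $\gamma:=1/(100d)$ and $s_0:=\lceil C_2(1+|\log\lambda|)\rceil$, where $C_2\geq20$ is a large constant depending on $d$. We claim that
\begin{equation}\label{bad}
\PP\big(G(z,s,e^{s/20},\gamma s)\big)\le e^{-Ms}/2\qquad\text{for }s\ge s_0 .
\end{equation}
By \eqref{void}, the first alternative has probability at most $C\lambda e^{3ds}\exp(-c\lambda e^{d\gamma s/2})$. If it fails, each relevant step turns by at most $Ce^{\gamma s-|y|}$, by \eqref{geo}. The second alternative then requires a point $y\in\cN\cap B(z,s)$ followed by $n=\lceil e^{s/40}\rceil$ Poisson points with decreasing levels in $(|y|-1,|y|)$ and consecutive angles at most $Ce^{\gamma s-|y|}$. Because the levels are ordered, the expected number of such chains is at most
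\[C\lambda e^{ds}\,(C\lambda e^{s/100})^n/n!\le C\lambda e^{ds}2^{-n}.\]
This proves \eqref{bad}.

Put $F(z,s):=G(z,s,e^{s/20},\gamma s)$ for $s\ge s_0$, and $F(z,s):=\emptyset$ for $s<s_0$. We use two sets of parameters.
\begin{itemize}
\item For Proposition \ref{Ptube}, let $a:=e^{s_0/20}$, $l:=\gamma s_0$ and $D:=a^2$.
\item For Proposition \ref{Pnarrow}, let $a:=\sqrt\eps L$, $l:=\ell$ and $D:=5a$. When $|z|\ge2r_0$, enlarge $F(z,s_0)$ by the event $G(z,s_0,a,l)$. By the Mecke formula and Proposition \ref{Pavoid}(i), this event has probability $O(\eps^\infty)$. That is at most $e^{-Ms_0}/2$, since $s_0\le CL$.
\end{itemize}
In both cases Lemma \ref{Lsparse} applies, and
\begin{equation}\label{D}
e^{-1/2}D+e^{1/10}a(1+D)^{1/5}\le D,\qquad2\log(1+D)\le s_0/4 .
\end{equation}
Let $w$ be a calm point of large level, let $y\in\cN$, and put $r:=\dist(y,w)$. Taking $s=\max(s_0,\lfloor r\rfloor+2)$, we get
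\begin{equation}\label{calm}
\begin{aligned}
&\rho(y)\le l\ \text{ and }\ \Delta(y)\le a&&\text{if }r\le s_0-2,\\
&\rho(y)\le r/50\ \text{ and }\ \Delta(y)\le ae^{r/10}&&\text{otherwise.}
\end{aligned}
\end{equation}

\subsection{Step 2: proof of Proposition \ref{Ptube}}

For an infinite path converging to $\xi$, put
\[\phi_j:=e^j\sup_{t\in[j,j+1]}\angle(x(t),\xi),\qquad\psi_j:=e^j\sup_{t\in[j,j+1]}\angle(x(t),x(j+1)).\]
Then $\phi_j\le e^{-1}\phi_{j+1}+\psi_j$. Also, either $\psi_j=0$, or $|x(j+1)|>j$ and $\psi_j\le\Delta(x(j+1))$.

Let $\xi(j)$ be calm, with $j$ large. We claim that
\begin{equation}\label{ind}
\phi_{j+h}\le De^{h/2}\qquad\text{for all integers }h\ge0 .
\end{equation}
By straightness and $\rho(y)=o(|y|)$, we have $\phi_n\le e^{o(n)}$. So \eqref{ind} holds for large $h$. Suppose it holds for $h+1$, and that $\psi_{j+h}\ne0$. By \eqref{geo}, the vertex $x(j+h+1)$ is within distance $h+1+2\log(1+D)$ of $\xi(j)$. So \eqref{calm} gives $\psi_{j+h}\le ae^{(h+1)/10}(1+D)^{1/5}$. This bound is trivial if $\psi_{j+h}=0$. By \eqref{D}, the claim holds for $h$, which completes the downward induction.

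By \eqref{ind} and \eqref{geo}, every vertex $y$ of the path with $|y|\ge j$ satisfies
\begin{equation}\label{near}
\dist(y,\xi(j))\le|y|-j+s_0/4 .
\end{equation}
Let $t\in[j,j+s_0/4]$ and $|y|>t$, and put $r:=\dist(y,\xi(j))$. If $r\le s_0-2$, then $\rho(y)\le l$. Otherwise $\rho(y)\le r/50<r-s_0/2\le|y|-t$. Hence
\begin{equation}\label{reg}
\text{every level in }[j,j+s_0/4]\text{ is $l$-regular.}
\end{equation}
For $t\in[j,j+1]$ it follows that $|x(t)|\ge t-l$. With $\phi_j\le D$, this gives part (i) for $R:=l+1+2\log(1+eD)$.

For part (ii), apply Lemma \ref{Lsparse} to another family. For the single value $s=\lceil R\rceil+1$, let $F(z,s)$ be the event that $B(z,s)$ contains more than $K_0$ Poisson points. Take all other events empty, and $K_0$ large. \qed

\subsection{Step 3: proof of Proposition \ref{Pnarrow}}

With the second set of parameters, Step 2 gives a tube of width $5\sqrt\eps L$. It remains to remove the factor $L$ on average. For a forward or an infinite path, put
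\[\psi_j^*:=\min(\psi_j,\sqrt\eps L)\,\mathbf 1\{j+1\text{ is $\ell$-regular}\}.\]
For a forward path from a fixed point above level $n$, the variable $\psi_j^*$ is $\cF_j$-measurable. By Proposition \ref{Pavoid}(i), $\EE[\exp(\psi_j^*/\sqrt\eps)\mid\cF_{j+1}]\le C$ for $r_0\le j<n$. So there is $C_3$ such that
\[\PP\Big(\sum_{r_0\le j<n}\psi_j^*>C_3\sqrt\eps\,n\Big)\le e^{-3dn}.\]
By the Mecke formula and Borel--Cantelli, a.s.\ for large $n$ the sum is at most $C_3\sqrt\eps n$ for the forward paths from all Poisson points with levels in $(n,2n]$. Every infinite path contains such a point for large $n$, and a level that is regular for the infinite path is regular for the forward path. So the same bound holds for all infinite paths.

Let $h_0:=\lceil2\log L\rceil$, which is less than $s_0/4$. Let $\xi(j)$ be calm, with $j$ large. By \eqref{calm}, \eqref{near} and \eqref{reg}, we have $\psi_{j+h}=\psi^*_{j+h}$ for $0\le h<h_0$. Using \eqref{ind},
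\[\phi_j\le\sum_{h<h_0}e^{-h}\psi_{j+h}+e^{-h_0}\phi_{j+h_0}\le\sum_{h<h_0}e^{-h}\psi^*_{j+h}+5\sqrt\eps .\]
Therefore every infinite path satisfies
\[\limsup_{n\to\infty}\frac1n\sum_{j\le n,\ \xi(j)\text{ calm}}\phi_j\le C_4\sqrt\eps,\qquad C_4:=2C_3+5 .\]

Take $k$ infinite paths converging to $\xi$. The calm $j$ at which the average of their $k$ values of $\phi_j$ exceeds $10C_4\sqrt\eps$ have upper density at most $1/10$. So the remaining calm $j$ have lower density at least $4/5$. At such a $j$, at least $2k/3$ of the paths have $\phi_j\le30C_4\sqrt\eps$. Together with \eqref{reg}, this proves the proposition with $\Theta:=60eC_4$. \qed

\end{document}
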